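# A contraction proof of the Liouville theorem for Lane–Emden gradient systems of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fazly and Shahgholian classified the solutions of $(-\Delta)^su=|u|^{p-1}u$, $u:\mathbb R^n\to\mathbb R^m$, that are stable outside a compact set, for $0<s\le2$ and $p$ below the Joseph–Lundgren threshold. We give a short proof with no monotonicity formula, extension problem, blow-down or classification of homogeneous solutions. The Joseph–Lundgren condition makes one linear integral operator a contraction on a weighted $L^2$ space. This forces finite energy, and the Pohozaev identity finishes the proof. The argument works for all $0<s<n/2$.

## 1. Introduction

Let $m\ge1$, $p>1$ and $0<s<n/2$, and consider
$$(-\Delta)^su=|u|^{p-1}u,\qquad u:\mathbb R^n\to\mathbb R^m. \tag{1}$$
Here $(-\Delta)^s$ has symbol $|\xi|^{2s}$. We write $\|\cdot\|$ for the $L^2$ norm and $[\phi]=\|(-\Delta)^{s/2}\phi\|$ for the $\dot H^s$ norm.

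A *solution* is a continuous function that satisfies (1) in the sense of distributions. If $s\notin\mathbb N$, this includes the usual requirement
$$\int |u|(1+|x|)^{-n-2s}\,dx<\infty. \tag{2}$$
If $s\in\mathbb N$, nothing is assumed at infinity. This class contains the classical solutions considered in [FS].

A solution is *stable outside a compact set* if, for some $R_0\ge1$,
$$\int |u|^{p-1}|\phi|^2+(p-1)|u|^{p-3}(u\cdot\phi)^2\le[\phi]^2 \tag{3}$$
for all $\phi\in C_c^\infty(\mathbb R^n\setminus\overline{B_{R_0}};\mathbb R^m)$. It is *stable* if (3) holds for all $\phi\in C_c^\infty(\mathbb R^n;\mathbb R^m)$. Put $p_S=\frac{n+2s}{n-2s}$.

**Theorem.** *Let $0<s<n/2$, and let $u$ be a solution of (1) that is stable outside a compact set.*

*(i) Suppose that $1<p<p_S$, or that $p>p_S$ and*
$$p\,\frac{\Gamma(\frac n2-\frac s{p-1})\,\Gamma(s+\frac s{p-1})}{\Gamma(\frac s{p-1})\,\Gamma(\frac{n-2s}2-\frac s{p-1})}>\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2}. \tag{JL}$$
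*Then $u\equiv0$.*

*(ii) If $p=p_S$, then $u\in\dot H^s$ and $[u]^2=\int|u|^{p+1}<\infty$. If moreover $u$ is stable, then $u\equiv0$.*

### Previous results

For $0<s\le2$ this is the main theorem of Fazly and Shahgholian [FS]. The scalar case $m=1$ is due to:

- Farina [F] for $s=1$;
- Dávila, Dupaigne, Wang and Wei [DDWW] for $s=2$;
- Dávila, Dupaigne and Wei [DDW] for $0<s<1$;
- Fazly and Wei [FW] for $1<s<2$.

Also for $m=1$, Luo, Wei and Zou [LWZ1, LWZ2] treated $2<s<3$, $s=3,4$, and integers $s\ge5$ in large dimensions.

Farina tests stability with powers of $u$, a method tied to second-order equations. In the supercritical range, the other proofs derive a monotonicity formula, construct a blow-down limit, and classify stable homogeneous solutions. For non-integer $s$ they first pass to an extension problem in $\mathbb R^{n+1}_+$. The monotonicity formula changes with the range of $s$, and [FS] needs four of them. Recent work on related equations, such as [FSZ], follows the same scheme.

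### What is new

We replace that scheme by one weighted inequality for the Riesz kernel (Lemma 1) and the uniqueness of the fixed point of a contraction (Section 5). The subcritical, critical and supercritical cases are treated together. Integer and non-integer orders are distinguished only in one step of Lemma 3, because their hypotheses at infinity differ. To my knowledge the proof is new, and so is the theorem for $s>2$, apart from the scalar cases above.

No result from the papers above is used. Beyond standard facts about Sobolev spaces and the Fourier transform, we quote only two classical Gamma-function identities, (6) and (7).

Several ingredients are familiar. The contraction is a Birman–Schwinger operator. Conjugating by a weight to gain decay is the idea of Combes–Thomas [CT] and Agmon [A]. Mellin diagonalization was used for sharp Hardy inequalities by Herbst [H] and Yafaev [Y]. The symmetrized integral form of the Pohozaev identity is also known; see, for example, [LLZ].

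### Notation

Put
$$\gamma=\frac{n-2s}2,\qquad \delta=\gamma-\frac{2s}{p-1},\qquad \delta_+=\max\{\delta,0\},\qquad \kappa=\frac2{p+1}\in(0,1).$$
Then $\delta_+<\gamma$, the number $\delta$ has the sign of $p-p_S$, and
$$\gamma-\frac n{p+1}=(1-\kappa)\delta. \tag{4}$$
Let $I(x)=c|x|^{-2\gamma}$, with $c>0$, be the fundamental solution of $(-\Delta)^s$, and write $Ig=I*g$.

The Hilbert space $\dot H^s$ is the completion of $C_c^\infty$, and it embeds in $L^{n/\gamma}$. Call a function $g$ *admissible* if $\int|g||\phi|\le C[\phi]$ for all $\phi\in\dot H^s$. For such $g$,
$$Ig\in\dot H^s,\qquad \langle Ig,\phi\rangle_{\dot H^s}=\int g\cdot\phi,\qquad [Ig]^2=\int g\cdot Ig. \tag{5}$$
Bounded functions with compact support are admissible, and for them (5) is Plancherel's theorem. The general case follows by monotone approximation of positive and negative parts.

Constants $C$ may depend on $u$ and on fixed parameters, but not on the radii $R$ and $r$.

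## 2. A weighted inequality for the Riesz kernel

If $Y=Y(x/|x|)$ is a spherical harmonic of degree $\ell$ and $|\operatorname{Re}z|<\gamma$, then
$$I\big(|x|^{\gamma-n+z}Y\big)=\mu_\ell(z)\,|x|^{-\gamma+z}Y,\qquad 
\mu_\ell(z)=4^{-s}\prod_\pm\frac{\Gamma\big(\frac{\gamma+\ell\pm z}2\big)}{\Gamma\big(s+\frac{\gamma+\ell\pm z}2\big)}. \tag{6}$$
The integral converges absolutely for $x\neq0$. See [DKK, §1.4], or apply [SW, Ch. IV, Theorem 4.1] twice. When $n=1$, only $\ell=0,1$ occur.

Malmstén's formula [E, §1.9] gives, for $\operatorname{Re}v>0$,
$$\log\frac{\Gamma(v)}{\Gamma(v+s)}=\int_0^\infty\Big(e^{-vt}\,\frac{1-e^{-st}}{1-e^{-t}}-se^{-t}\Big)\frac{dt}t. \tag{7}$$

For $0\le\beta<\gamma$ define
$$M(\beta)=\mu_0(\beta)/\mu_0(0).$$
This function is continuous and $M(0)=1$. Since $(\gamma-\delta)/2=s/(p-1)$, **for $p>p_S$ condition (JL) says exactly that $M(\delta)<p$.**

**Lemma 1.** *Let $0\le\beta<\gamma$, and let $g_1,g_2$ be bounded $\mathbb R^m$-valued functions with compact support in $\mathbb R^n\setminus\{0\}$. Then*
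$$\Big|\int|x|^{-\beta}g_2\cdot I\big(|x|^\beta g_1\big)\Big|\le M(\beta)\,[Ig_1]\,[Ig_2].$$

*Proof.* Write $x=e^t\omega$ and $G_j(t,\omega)=|x|^{n-\gamma}g_j(x)$. The integral equals $\int G_2\cdot KG_1\,dt\,d\omega$, where $K$ is the operator on $\mathbb R\times S^{n-1}$ with the integrable convolution kernel
$$c\,e^{-\beta(t-t')}\big(2\cosh(t-t')-2\omega\cdot\omega'\big)^{-\gamma}.$$
By (6), $K$ multiplies $e^{i\xi t}Y(\omega)$ by $\mu_\ell(\beta+i\xi)$. Expand in an orthonormal basis of spherical harmonics and take the unitary Fourier transform in $t$. The integral becomes
$$\sum_Y\int_{\mathbb R}\mu_\ell(\beta+i\xi)\,\widehat G_{1,Y}(\xi)\cdot\overline{\widehat G_{2,Y}(\xi)}\,d\xi .$$
The case $\beta=0$, together with (5), gives
$$[Ig_j]^2=\sum_Y\int_{\mathbb R}\mu_\ell(i\xi)\,|\widehat G_{j,Y}(\xi)|^2\,d\xi,$$
and $\mu_\ell(i\xi)>0$ by (6). By Cauchy–Schwarz, it suffices to prove that $|\mu_\ell(\beta+i\xi)|\le M(\beta)\,\mu_\ell(i\xi)$.

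Taking real parts in (7), we obtain
$$\log\frac{|\mu_\ell(\beta+i\xi)|}{\mu_\ell(i\xi)}
=2\int_0^\infty \Big(e^{-\ell t/2}\cos\frac{\xi t}2\Big)\Big(\cosh\frac{\beta t}2-1\Big)e^{-\gamma t/2}\,\frac{1-e^{-st}}{1-e^{-t}}\,\frac{dt}t .$$
The first factor is at most $1$ and the others are nonnegative. So the right side is largest at $\ell=0$, $\xi=0$, where it equals $\log M(\beta)$. ∎

## 3. Consequences of stability

From now on $u$ is a solution that is stable outside $\overline{B_{R_0}}$. Put
$$V=|u|^{p-1},\qquad f=Vu,\qquad \nu=u/|u|,\qquad q=1+\frac{p-1}m>1,$$
where $\nu$ is a fixed unit vector on $\{u=0\}$.

**Lemma 2.** *We have $\int_{B_R}V\le CR^{2\gamma}$ for $R\ge1$. Moreover, for every $\varepsilon>0$ there is $\rho\ge1$ such that $a=V^{1/2}\mathbf 1_{\{|x|>\rho\}}$ satisfies*
$$\|a\varphi\|^2\le\frac{1+\varepsilon}q[\varphi]^2,\qquad \|a\,\nu\cdot\phi\|^2\le\frac{1+\varepsilon}p[\phi]^2 \tag{8}$$
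*for all scalar $\varphi\in\dot H^s$ and all $\mathbb R^m$-valued $\phi\in\dot H^s$.*

*Proof.* Let $H_0$ be the closure of $C_c^\infty(\mathbb R^n\setminus\overline{B_{R_0}})$ in $\dot H^s$. By Fatou's lemma, (3) extends to $H_0$. On $H_0$ it gives
$$q\int V\varphi^2\le[\varphi]^2,\qquad p\int V(\nu\cdot\phi)^2\le[\phi]^2. \tag{9}$$
For the first inequality, test with $\varphi$ times each of the $m$ coordinate vectors and average. For the second, use $|\phi|\ge|\nu\cdot\phi|$.

Applying the first inequality to dilates of a fixed annular cutoff gives $\int_{B_{2R}\setminus B_R}V\le CR^{2\gamma}$ for large $R$. Summing over dyadic annuli, we get
$$\int_{B_R}V\le CR^{2\gamma},\qquad \int_{|x|>R}V|x|^{-4\gamma}\le CR^{-2\gamma}\qquad(R\ge1). \tag{10}$$

Now split $\phi\in\dot H^s$ as $\phi_0+\phi_1$, with $\phi_0\in H_0$ and $\phi_1\perp H_0$. The distribution $(-\Delta)^s\phi_1$ is supported in $\overline{B_{R_0}}$, and $\phi_1=I*(-\Delta)^s\phi_1$. Fix $\zeta\in C_c^\infty(B_{2R_0})$ equal to $1$ near $\overline{B_{R_0}}$. For $|x|>3R_0$ we then have, in each component,
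$$|\phi_1(x)|=\big|\langle\phi_1,\zeta\,I(x-\cdot)\rangle_{\dot H^s}\big|\le C[\phi]\,|x|^{-2\gamma}.$$
Apply (9) to $\phi_0$ and (10) to $\phi_1$. For $\rho>3R_0$ this gives
$$\|a\,\nu\cdot\phi\|\le(p^{-1/2}+C\rho^{-\gamma})[\phi],$$
with $C$ independent of $\rho$. In the same way, $\|a\varphi\|\le(q^{-1/2}+C\rho^{-\gamma})[\varphi]$. Take $\rho$ large. ∎

**Choice of parameters.** In every case of the theorem, $M(\delta_+)<p$. So we can fix $\beta\in(\delta_+,\gamma)$ and $\varepsilon>0$ such that
$$\frac{(1+\varepsilon)M(\beta)}p<1,\qquad \theta:=\frac{1+\varepsilon}q<1. \tag{11}$$
Fix $\rho$ and $a$ as in Lemma 2. For scalar $g\in L^2$, (8) shows that $ag$ and $a\nu g$ are admissible. By (5), (8) and duality,
$$\|aI(ag)\|\le\theta\|g\|,\qquad [I(a\nu g)]^2\le\frac{1+\varepsilon}p\|g\|^2. \tag{12}$$
Finally put
$$w=|u|^{(p+1)/2},\qquad h=a|u|=w\mathbf 1_{\{|x|>\rho\}},\qquad f_0=f\mathbf 1_{\{|x|\le\rho\}}.$$
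Then $f=f_0+a\nu h$. Also $aI|f_0|\in L^2$, by (5) and (8).

## 4. A growth bound and the integral equation

Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put
$$k_r(x)=\chi(x/r)I(x),\qquad \psi=(-\Delta)^s\big((1-\chi)I\big),\qquad \psi_r(x)=r^{-n}\psi(x/r).$$
The function $\psi$ is smooth, because $(1-\chi)I$ is smooth and bounded with bounded derivatives. Off the support of $\chi$,
$$\psi(x)=-(-\Delta)^sk_1(x)=c'\int k_1(y)|x-y|^{-n-2s}\,dy,$$
where $c'=0$ if $s\in\mathbb N$. Hence $|\psi|+|\nabla\psi|\le C(1+|x|)^{-n-2s}$, and $\psi$ is supported in $B_1$ if $s\in\mathbb N$.

For $\varphi\in C_c^\infty$ we have $(-\Delta)^s(k_r*\varphi)=\varphi-\psi_r*\varphi$. Testing (1) with $k_r*\varphi$ gives the mean value formula
$$u(x)=k_r*f(x)+\psi_r*u(x). \tag{13}$$
By continuity, it holds for every $x$ and every $r>0$.

**Lemma 3.** *For every $b>\delta_+$,*
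$$\|w\|_{L^2(B_R)}\le C_bR^b\qquad(R\ge1). \tag{14}$$
*Moreover, $I|f|$ is locally bounded and $u=If$.*

*Proof.* Define
$$\operatorname{Tail}(R)=R^{2s}\int|u(y)|(R+|y|)^{-n-2s}\,dy.$$
If $|x|\le R$ and $r\le R$, then $r+|x-y|\ge\frac r{2R}(R+|y|)$. Therefore
$$|\psi_r*u(x)|\le C(R/r)^n\operatorname{Tail}(R). \tag{15}$$
Suppose that (14) holds for some $b\le n/2+s$. By Hölder's inequality, the average of $|u|$ on $B_R$ is at most $CR^{(2b-n)/(p+1)}$. This exponent is less than $2s$, so a dyadic sum gives
$$\operatorname{Tail}(R)\le CR^{(2b-n)/(p+1)}. \tag{16}$$

*Step 1: a local estimate.* Let $N=np/(p-1)$, and fix $\tau\in(0,1)$ with $(1-\tau)^{-N}\theta<1$. For $R\ge1$ put
$$\eta(x)=(1-|x|/R)_+^N,\qquad r(x)=\tau(R-|x|),\qquad S=\sup_{x\in B_R}\eta(x)\,|(\psi_{r(x)}*u)(x)|.$$
For $x\in B_R$, both $\eta(x)$ and $\eta(x)^{p-1}$ are at most $C(r(x)/R)^n$. Also $\eta(x)\le(1-\tau)^{-N}\eta(y)$ whenever $|y-x|<r(x)$.

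Use (13) with $r=r(x)$, and note that $0\le k_r\le I\mathbf 1_{B_r}$. Multiplying by $a\eta$ gives
$$\eta h\le aI|f_0|+(1-\tau)^{-N}aI(a\eta h)+Sa\mathbf 1_{B_R}.$$
Take $L^2$ norms. Since $\|\eta h\|$ is finite, (12) lets us absorb the middle term. Using (10) and $w-h\in L^2$, we get
$$\|\eta w\|\le C+CR^\gamma S. \tag{17}$$
Note that $\eta\ge2^{-N}$ on $B_{R/2}$, so a bound $\|\eta w\|\le CR^b$ for all $R\ge1$ implies (14).

*Step 2: proof of (14).* Suppose first that $s\in\mathbb N$. Then $\psi_r$ is supported in $B_r$, and Jensen's inequality gives
$$S^{p+1}\le C\sup_{x\in B_R}\ \eta(x)^{p-1}r(x)^{-n}\int_{B_{r(x)}(x)}\eta^2w^2\le CR^{-n}\|\eta w\|^2 .$$
By (17) and (4), $\|\eta w\|\le C+CR^{(1-\kappa)\delta}\|\eta w\|^\kappa$. Young's inequality gives $\|\eta w\|\le CR^{\delta_+}$.

Suppose next that $s\notin\mathbb N$. By (15) and (17),
$$\|\eta w\|\le C+CR^\gamma\operatorname{Tail}(R).$$
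By (2), $\operatorname{Tail}(R)\le CR^{2s}$, so (14) holds with $b=n/2+s$. If (14) holds with some $b\in[\delta_+,n/2+s]$, then (16) and (4) show that it holds with $\kappa b+(1-\kappa)\delta_+$ in place of $b$. The iterates of this map converge to $\delta_+$, so finitely many iterations prove (14) for any given $b>\delta_+$.

*Step 3: the integral equation.* Use (14) with $b=\beta<\gamma$. Since $|f|=V^{1/2}w$, (10) gives $\int_{B_R}|f|\le CR^{\gamma+\beta}$. As $\gamma+\beta<2\gamma$, the function $I|f|$ is locally bounded. Hence $k_r*f\to If$ pointwise as $r\to\infty$. By (15) with $R=r$ and by (16), $\psi_r*u\to0$ pointwise. Now (13) gives $u=If$. ∎

## 5. Proof of the theorem

### Finite energy

Let $\Omega=\{|x|>\rho\}$ and $X=L^2(\Omega,|x|^{-2\beta}dx)$, so that $L^2(\Omega)\subset X$. By (14) with $\delta_+<b<\beta$, we have $h\in X$.

Take the scalar product of $u=If_0+I(a\nu h)$ with $a\nu$. This gives
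$$h=h_0+Th,\qquad\text{where}\quad Tg=a\nu\cdot I(a\nu g),\quad h_0=a\nu\cdot If_0\in L^2(\Omega). \tag{18}$$
Since $|Tg|\le aI(a|g|)$, (12) shows that $T$ has norm at most $\theta<1$ on $L^2(\Omega)$.

Let $g_1,g_2$ be bounded functions on $\Omega$ with bounded support. Lemma 1 and (12) give
$$\Big|\int g_2\,|x|^{-\beta}\,T\big(|x|^\beta g_1\big)\Big|\le M(\beta)[I(a\nu g_1)][I(a\nu g_2)]\le\frac{(1+\varepsilon)M(\beta)}p\|g_1\|\|g_2\| .$$
By (11), $T$ therefore extends from $L^2(\Omega)$ to an operator of norm less than $1$ on $X$. On $h$ this extension is still given by the integral in (18). Indeed, $h\mathbf 1_{B_R}\to h$ in $X$, and $T(h\mathbf 1_{B_R})\to Th$ pointwise because $I|f|<\infty$.

So the equation $g=h_0+Tg$ has a solution in $L^2(\Omega)$, and it has only one solution in the larger space $X$. Since $h\in X$ is a solution, $h\in L^2(\Omega)$.

It follows that $E:=\int|u|^{p+1}<\infty$ and that $f=f_0+a\nu h$ is admissible. By (5),
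$$u=If\in\dot H^s,\qquad [u]^2=\int f\cdot If=E,\qquad \int|f|\,I|f|<\infty. \tag{19}$$
If $u$ is stable, then (3) extends to $\phi=u$ by Fatou's lemma. This gives $pE\le E$, so $u\equiv0$. Part (ii) is proved.

### The Pohozaev identity

We first check that $u,f\in H^1_{\rm loc}$, using (13) with $r=1$. The term $\psi*u$ is $C^1$. The kernel $k_1$ is integrable with compact support, and $(-\Delta)^sk_1$ is a finite measure. Thus $|\widehat{k_1}(\xi)|\le C(1+|\xi|)^{-2s}$, and convolution with $k_1$ maps $H^t_{\rm loc}$ to $H^{t+2s}_{\rm loc}$. Since $f$ is a $C^1$ function of the locally bounded $u$, we also know that $u\in H^t_{\rm loc}$ implies $f\in H^t_{\rm loc}$ for $0\le t\le1$. Starting from $t=0$, we reach $t=1$ in finitely many steps.

Let $Z(x)=\chi(x/R)\,x$. Its Lipschitz constant does not depend on $R$. For $\lambda>0$ let $I_\lambda(x)=c(|x|^2+\lambda^2)^{-\gamma}$. Differentiating under the integral sign and symmetrizing in $x$ and $y$ gives
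$$-\int f\cdot(Z\cdot\nabla)(I_\lambda*f)=\gamma\iint\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2+\lambda^2}\,I_\lambda(x-y)\,f(x)\cdot f(y)\,dx\,dy. \tag{20}$$

As $\lambda\to0$, dominated convergence gives $I_\lambda*f\to u$ in $L^2_{\rm loc}$. Each $f_iZ$ lies in $H^1$ and has compact support. Integrating by parts, we see that the left side of (20) tends to
$$-\int f\cdot(Z\cdot\nabla)u=\frac1{p+1}\int|u|^{p+1}\operatorname{div}Z .$$
The integrand on the right of (20) is bounded by $CI(x-y)|f(x)||f(y)|$, uniformly in $\lambda$ and $R$. This function is integrable by (19). Letting $\lambda\to0$ and then $R\to\infty$, we obtain
$$\frac n{p+1}E=\gamma\int f\cdot If=\gamma E .$$
By (4), this says that $\delta E=0$. If $p\ne p_S$, then $\delta\ne0$, so $u\equiv0$. This proves (i). ∎
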